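# A short proof of the Baraud–Birgé oracle inequality for composite functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baraud and Birgé proved an oracle inequality for estimating a function by composite functions $g\circ u$. It holds in every statistical framework where one can select among countably many linear spaces. Their proof builds nets of the inner models at every scale, counts them, and weights their products. We give a direct proof that uses no nets and counts nothing. We treat the scale as one more coordinate, take one maximal family of disjoint cells, and use their volumes as weights. This gives the full theorem with an explicit constant. We also show that its logarithmic term cannot be removed.

## 1. The theorem

### Setting

Let $(E,\mu)$ be a probability space and $1\le q\le\infty$. Write $\|\cdot\|$ and $d$ for the norm and distance of $L_q=L_q(E,\mu)$. We observe $X$, whose law depends on an unknown $s\in\mathcal S\subset L_q$. A *subprobability* on a set is a nonnegative function $\pi$ with sum at most 1. Its support is countable, and we write $\Delta_\pi=-\log\pi$.

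The only assumption on the statistical framework is the following.

> **Hypothesis (H).** There are constants $C_0,\tau>0$ such that, for every countable family $\mathbb S$ of finite-dimensional linear subspaces of $L_q$ and every subprobability $\pi$ on $\mathbb S$, some estimator $\hat s=\hat s(X)$ satisfies, for all $s\in\mathcal S$,
> $$\mathbb E_s\,d^2(s,\hat s)\le C_0\inf_{S\in\mathbb S}\Big\{d^2(s,S)+\tau\big[(\dim S\vee1)+\Delta_\pi(S)\big]\Big\}.$$

This is the standing assumption of [BB], where it is labelled Theorem 1. It defines $\tau$ and is a premise of the theorem below. Section 2.3 of [BB] lists Gaussian, density, regression and Poisson frameworks in which it holds.

Let $\mathcal U\subset L_q$ be the set of measurable maps $E\to[-1,1]$. A *modulus* is a continuous, nondecreasing, concave function $w$ on $[0,2]$ with $w(0)=0$. We put $w(z)=w(2)$ for $z>2$. A function $g:[-1,1]^l\to\mathbb R$ *has moduli* $w_1,\dots,w_l$ if
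$$|g(x)-g(y)|\le\sum_{j=1}^l w_j(|x_j-y_j|)\qquad\text{for all }x,y\in[-1,1]^l.$$
The uniform distance between functions on $[-1,1]^l$ is denoted by $d_\infty$. For a nonempty subset $T$ of a linear space, set $D(T)=0$ if $T$ is a singleton, and $D(T)=\dim\operatorname{span}T$ otherwise.

The statistician chooses $l\ge1$ and:

- a countable family $\mathbb F$ of nonzero finite-dimensional linear spaces of bounded Borel functions on $[-1,1]^l$, with a subprobability $\gamma$;
- for each $j\le l$, a countable family $\mathbb T_j$ of nonempty sets $T\subset L_q$ with $D(T)<\infty$, with a subprobability $\lambda_j$.

(Measurability is implicit in [BB], where the compositions must belong to $L_q$.)

**Theorem** ([BB, Theorem 2], with an explicit constant). *Assume (H). There is an estimator $\hat s=\hat s(X)$ such that, for all $s\in\mathcal S$, all $u\in\mathcal U^l$ and all $g$ with moduli $w_1,\dots,w_l$,*
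$$\mathbb E_s\,d^2(s,\hat s)\le 57\,C_0\,\mathcal R,$$
*where*
$$
\begin{aligned}
\mathcal R={}&d^2(s,g\circ u)+\inf_{F\in\mathbb F}\Big\{d_\infty^2(g,F)+\tau\big[\Delta_\gamma(F)+D(F)\big]\Big\}\\
&+\sum_{j=1}^l\inf_{T\in\mathbb T_j}\Big\{l\,w_j^2\big(d(u_j,T)\big)+\tau\big[\Delta_{\lambda_j}(T)+i(g,j,T)\,D(T)\big]\Big\}.
\end{aligned}
$$
*Here $i(g,j,T)=1$ if $D(T)=0$. Otherwise it is the least integer $i\ge1$ such that $l\,w_j^2(e^{-i})\le\tau\,i\,D(T)$.*

### Previous work

Estimation of composite functions was studied by Horowitz and Mammen [HM] and by Juditsky, Lepski and Tsybakov [JLT], in specific frameworks and under smoothness assumptions. The general theorem above is due to Baraud and Birgé. Sart [S] applies their results to Poisson processes. Chen [C] treats particular composite structures in exponential families through VC dimension.

The only proof of the general theorem that I know is the original one [BB, §§6.1–6.3, 6.6]. It has five stages.

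1. Each inner model is truncated to a ball.
2. At every scale $e^{-i}$ a net is built, counted by a packing bound from [B], and clipped to $[-1,1]$ (Lemma 3).
3. Products of these nets are formed and given weights that are summable over all $l$-tuples of scales.
4. An intermediate oracle inequality is proved for families of finite inner models (Theorem 9).
5. The error of composition is bounded through an $L_p$ inequality for concave functions (Lemma 4 and Proposition 3).

### What is new

The new ingredient is the lemma in Section 2, which replaces stages 1–3. It produces one subprobability that works at all scales, and its weights sum to at most 1 because they are probabilities of disjoint events. Its points are chosen among the functions to be approximated, so they already take values in $[-1,1]$. Only singleton models still need clipping.

No finite models arise, so stage 4 disappears. Stage 5 reduces to a classical one-line pointwise inequality. Section 2 is the whole proof, and it cites no result beyond the premise (H).

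The idea of applying (H) to the spaces $\{f\circ t:f\in F\}$, with product weights, is from [BB]. The lemma combines three classical ideas: Whitney-type cells in position and scale, the comparison of volumes that underlies packing bounds [KT], and coding a parameter by the prior mass of a cell, as in minimum message length inference [WF].

## 2. The proof

**Lemma.** *Let $U$ be a subset of the closed unit ball of a real normed space, and let $V$ be a linear subspace of finite dimension $D\ge1$. Call a pair $(u,r)\in U\times(0,1]$ admissible if $d(u,V)\le r$. There is a subprobability $\rho$ on $U$ such that, for every admissible $(u,r)$, some $t\in U$ satisfies*
$$\|u-t\|\le6r\qquad\text{and}\qquad\rho(t)\ge(r/6)^{D+1}.$$

*Proof.* Let $P$ be the uniform probability on the cylinder $\{v\in V:\|v\|\le3\}\times[0,2]$. To each admissible pair attach the cell
$$C(u,r)=\{v\in V:\|v-u\|\le2r\}\times[r,2r],$$
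which lies in the cylinder. Its first factor contains the ball of $V$ of radius $r$ centred at a point of $V$ nearest to $u$. Hence
$$P\big(C(u,r)\big)\ge(r/3)^D(r/2)\ge(r/3)^{D+1}.$$

Take a maximal set $\mathcal M$ of admissible pairs whose cells are pairwise disjoint. For each $(t,h)\in\mathcal M$, place the mass $P(C(t,h))$ at $t$. By disjointness, this defines a subprobability $\rho$.

Let $(u,r)$ be admissible. By maximality, $C(u,r)$ meets $C(t,h)$ for some $(t,h)\in\mathcal M$. The second factors meet, so $r/2\le h\le2r$. The first factors meet, so $\|u-t\|\le2r+2h\le6r$. Finally, $\rho(t)\ge(h/3)^{D+1}\ge(r/6)^{D+1}$. ∎

(Zorn's lemma gives $\mathcal M$, but is not needed. For $n=1,2,\dots$ in turn, add cells of probability at least $1/n$ that are disjoint from those already chosen, until none is left.)

*Proof of the Theorem.*

**Step 1: the estimator.** If $D(T)\ge1$, let $\rho_T$ be given by the Lemma with $U=\mathcal U$ and $V=\operatorname{span}T$. If $T=\{v\}$, let $\rho_T$ be the unit mass at $(-1\vee v)\wedge1$.

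For $F\in\mathbb F$ and $t\in\mathcal U^l$, the set $F\circ t=\{f\circ t:f\in F\}$ is a linear subspace of $L_q$ of dimension at most $D(F)$. For every $(F,T_1,\dots,T_l,t)$, place the mass
$$\gamma(F)\prod_{j=1}^l\lambda_j(T_j)\,\rho_{T_j}(t_j)\tag{1}$$
on $F\circ t$, adding masses when spaces coincide. The total mass is at most 1. Apply (H) to the resulting subprobability $\pi$, on its countable support, to obtain $\hat s$.

**Step 2: a good inner function.** Fix $s$, $u$, $g$ and its moduli. Fix also $F\in\mathbb F$ and $T_j\in\mathbb T_j$ of positive weight. Write $D_j=D(T_j)$, $\delta_j=d(u_j,T_j)$ and $i_j=i(g,j,T_j)$, and set
$$r_j=\begin{cases}(\delta_j\vee e^{-i_j})\wedge1&\text{if }D_j\ge1,\\ \delta_j&\text{if }D_j=0.\end{cases}$$
By the monotonicity of $w_j$ and the definition of $i_j$,
$$l\,w_j^2(r_j)\le l\,w_j^2(\delta_j)+\tau\,i_jD_j.\tag{2}$$
Moreover, there is $t_j\in\mathcal U$ with
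$$\|u_j-t_j\|\le6r_j\qquad\text{and}\qquad\rho_{T_j}(t_j)\ge e^{-6i_jD_j}.\tag{3}$$
If $D_j=0$, this holds because clipping to $[-1,1]$ does not increase the distance to $u_j$. If $D_j\ge1$, then $d(u_j,\operatorname{span}T_j)\le\delta_j\wedge\|u_j\|\le r_j$, so the Lemma applies. It gives (3) because $r_j/6\ge e^{-3i_j}$ and $D_j+1\le2D_j$.

**Step 3: the risk.** Monotonicity and concavity give $w_j(z)\le(1+z/r)\,w_j(r)$ for $z\ge0$ and $r>0$. Take $z=|u_j-t_j|$ and $r=r_j$, and take norms. By (3),
$$\big\|w_j(|u_j-t_j|)\big\|\le7\,w_j(r_j).$$
This also holds if $r_j=0$, since then $u_j=t_j$ almost everywhere. The triangle inequality through $g\circ u$ and $g\circ t$ now gives
$$d(s,F\circ t)\le d(s,g\circ u)+7\sum_{j}w_j(r_j)+d_\infty(g,F).\tag{4}$$
By Cauchy–Schwarz, with $1+7^2+1=51$, and then by (2),
$$d^2(s,F\circ t)\le51\Big\{d^2(s,g\circ u)+d_\infty^2(g,F)+\sum_j\big[l\,w_j^2(\delta_j)+\tau\,i_jD_j\big]\Big\}.$$
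By (1) and (3),
$$\big(\dim(F\circ t)\vee1\big)+\Delta_\pi(F\circ t)\le D(F)+\Delta_\gamma(F)+\sum_j\big[\Delta_{\lambda_j}(T_j)+6\,i_jD_j\big].$$
Insert the last two bounds in (H) and take the infimum over $F,T_1,\dots,T_l$. The constant is $51+6=57$. ∎

## 3. Two further theorems of Baraud and Birgé

The same argument proves the mixing and parametric theorems of [BB].

### Mixing collections ([BB, Theorem 3])

Suppose we are given countably many choices of $(l,\mathbb F,\gamma,(\mathbb T_j,\lambda_j)_{j\le l})$, indexed by $\ell$ and weighted by a subprobability $\nu$. Let $\pi_\ell$ be the subprobability of Step 1 for the $\ell$-th choice, and let $\mathcal R_\ell$ be the corresponding bound.

Apply (H) to $\pi=\sum_\ell\nu(\ell)\pi_\ell$. Since $\Delta_\pi\le\Delta_{\pi_\ell}+\Delta_\nu(\ell)$, Steps 2 and 3 give, for all $\ell$, $g$ and $u$,
$$\mathbb E_s\,d^2(s,\hat s)\le C_0\big[57\,\mathcal R_\ell+\tau\Delta_\nu(\ell)\big].$$

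### Parametric inner models ([BB, Theorem 8])

In [BB] this case requires a second construction of nets and weights. Here the Lemma applies unchanged.

Suppose the $j$-th inner model is $\{u_{j,\theta}:\theta\in\Theta_j\}\subset\mathcal U$, where $\Theta_j$ lies in the Euclidean ball of radius $M_j>0$ about the origin of $\mathbb R^{k_j}$. Assume that
$$\|u_{j,\theta}-u_{j,\theta'}\|\le R_j|\theta-\theta'|^{\beta_j},\qquad R_j>0,\quad 0<\beta_j\le1,$$
and put $A_j=M_jR_j^{1/\beta_j}$. Apply the Lemma with $U=\Theta_j/M_j$ and $V=\mathbb R^{k_j}$. Let $\rho_j$ be the image of $\rho$ under $x\mapsto u_{j,M_jx}$, and use $\rho_j$ in Step 1.

Given $u_j=u_{j,\theta}$ and an integer $i_j\ge1$, take $r=1\wedge\big(e^{-i_j/\beta_j}/(6A_j)\big)$. Then
$$R_j(6M_jr)^{\beta_j}\le e^{-i_j}\qquad\text{and}\qquad 6/r\le18(1+2A_j)e^{i_j/\beta_j}\le(1+2A_j)e^{4i_j/\beta_j}.$$
The Lemma therefore gives $t_j$ with
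$$\|u_j-t_j\|\le e^{-i_j}\qquad\text{and}\qquad\Delta_{\rho_j}(t_j)\le2k_j\log(1+2A_j)+8k_ji_j/\beta_j.$$
So (4) holds with $r_j=e^{-i_j}$. Cauchy–Schwarz and (H) yield
$$
\begin{aligned}
\frac{\mathbb E_s\,d^2(s,\hat s)}{51\,C_0}\le{}&d^2(s,g\circ u)+\inf_{F\in\mathbb F}\Big\{d_\infty^2(g,F)+\tau\big[\Delta_\gamma(F)+D(F)\big]\Big\}\\
&+\sum_{j=1}^l\inf_{i\ge1}\Big\{l\,w_j^2(e^{-i})+\tau k_j\big[\log(1+2A_j)+i/\beta_j\big]\Big\}.
\end{aligned}
$$
This implies the general bound of [BB, Theorem 8].

## 4. The logarithmic term cannot be removed

This section is not needed for the proof. The factor $i(g,j,T)$, of order $\log(1/\tau)$ for Hölder moduli, might look like an artefact of discretization. It is in fact necessary already for $l=1$, for every modulus and every dimension, even when $g$ is known.

We use the Gaussian white noise model $X(\varphi)=\langle s,\varphi\rangle+\sqrt\tau\,Z(\varphi)$, where $Z$ is an isonormal process on $L_2(E,\mu)$. Hypothesis (H) holds there by [BM].

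**Proposition.** *Let $w$ be a modulus, $D\ge1$ an integer and $\tau>0$. Let $i$ be the least positive integer with $w^2(e^{-i})\le\tau iD$, and suppose $i\ge3$. Let $\mu$ be uniform on $E=\{1,\dots,D\}\times[-1,1]$. There are a nonzero function $g$ with modulus $w$ and a $D$-dimensional space $T\subset L_2$ such that every estimator satisfies*
$$\sup_{u\in T\cap\,\mathcal U}\mathbb E_{g\circ u}\,d^2(g\circ u,\hat s)\ge\frac{\tau\,i\,D}{160}.$$

With $\mathbb F=\{\operatorname{span}g\}$, $\mathbb T_1=\{T\}$ and unit weights, these targets have $\mathcal R=\tau(1+iD)$. So the Theorem is sharp for them up to a constant.

*Proof.* Let $M=\lfloor e^{i-1}\rfloor$. Then $M\ge7$ and $i/2\le\log M\le i-1$. Put
$$a=\pi^{-1}\sqrt{\tau D\log M},\qquad g(y)=a\sin(\pi My),$$
where $\pi$ now denotes the usual constant. The minimality of $i$ gives $w^2(1/M)\ge w^2(e^{1-i})>\tau(i-1)D\ge\pi^2a^2$. Hence, with $z=|y-y'|$,
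$$|g(y)-g(y')|\le\pi a\,(1\wedge Mz)\le w(1/M)\,(1\wedge Mz)\le w(z),$$
so $g$ has modulus $w$.

Let $T=\{(k,x)\mapsto\theta_kx:\theta\in\mathbb R^D\}$. For $m\in\{1,\dots,M\}^D$, the function $u_m(k,x)=m_kx/M$ belongs to $T\cap\mathcal U$, and
$$s_m(k,x):=g\circ u_m(k,x)=a\sin(\pi m_kx).$$
On the block $\{k\}\times[-1,1]$, distinct values of $m_k$ give orthogonal functions at squared distance $a^2/D$. Changing $m_k$ alone therefore gives Kullback–Leibler divergence $K=a^2/(2\tau D)=(\log M)/(2\pi^2)$.

Draw $m$ uniformly. Let $\hat m_k$ index a sine, among these $M$, nearest to $\hat s$ on block $k$. Fano's inequality [Y, Lemma 3] says that any test among $M$ equally likely hypotheses with pairwise divergences at most $K$ errs with probability at least $1-(K+\log2)/\log M$. Applying it conditionally on the other coordinates of $m$ gives
$$\mathbb P(\hat m_k\ne m_k)\ge1-\frac1{2\pi^2}-\frac{\log2}{\log7}\ge\frac12.$$
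When $\hat m_k\ne m_k$, the squared loss on block $k$ is at least $a^2/(4D)$. Summing over $k$, the average risk is at least
$$\frac{a^2}{8}=\frac{\tau D\log M}{8\pi^2}\ge\frac{\tau iD}{16\pi^2}\ge\frac{\tau iD}{160}.\qquad∎$$
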